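\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{remark}{Remark}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{The maximum number of edges in minimal $k$-extendable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph with at least $2k+2$ vertices is {\em $k$-extendable} if it contains $k$ independent edges and any $k$ independent edges lie in a perfect matching. It is {\em minimal} if the deletion of any one edge destroys this property.
Lov\'asz and Plummer [J. Combin. Theory Ser. B 23 (1977), 127--138] for $k=1$, Fabres, Kothari and Carvalho [J. Graph Theory 96 (2021), 490--509] for $k=2$, and He [arXiv:2611.29504] for $k\ge3$ showed that a minimal $k$-extendable bipartite graph of order $n\ge6k$ has at most $(2k+1)(n-2k)/2$ edges. For $k=1$, a linear bound is also known for nonbipartite graphs.
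In this paper, we drop the bipartite hypothesis and find that the order of magnitude changes. For fixed $k$, the maximum number of edges in a minimal $k$-extendable graph of order $n$ is quadratic in $n$ if and only if $k\ge3$. We prove that it is at most $(1/16+o(1))n^2$ whenever $k=o(n)$, and that this bound is asymptotically sharp for every such $k\ge7$.
\end{abstract}

\section{Introduction}
All graphs in this paper are finite and simple. Notation not explained here is as in \cite{BM08}. A {\em $k$-matching} is a set of $k$ pairwise disjoint edges. For $k\ge1$, a connected graph $G$ with at least $2k+2$ vertices is {\em $k$-extendable} if it has a $k$-matching and each of its $k$-matchings is contained in a perfect matching. If, in addition, no graph $G-e$ with $e\in E(G)$ is $k$-extendable, then $G$ is {\em minimal}. For even $n\ge2k+2$, let $f(n,k)$ be the maximum number of edges in a minimal $k$-extendable graph of order $n$.

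The study of $k$-extendable graphs goes back to Plummer \cite{Plummer1980}, and that of the minimal ones to Anunchuen and Caccetta \cite{AC1994}. In the bipartite case, Lou \cite{Lou1999} showed that the vertices of degree at least $k+2$ induce a forest, so the number of edges is $O(kn)$. The exact bound is due to Lov\'asz and Plummer \cite{LP77} for $k=1$ and to Fabres, Kothari and Carvalho \cite{FKC} for $k=2$. For general $k$, it was conjectured by Mallik, Diwan and Kothari \cite{MDK} and recently proved by He \cite{He}.

\begin{thm}[\cite{FKC,He,LP77}]\label{thm:bip}
The maximum number of edges in a minimal $k$-extendable bipartite graph of even order $n\ge6k$ is $(2k+1)(n-2k)/2$.
\end{thm}

For graphs that need not be bipartite, He, Lu and Zhang \cite{HLZ} settled the case $k=1$. Their bound is again linear.

\begin{thm}[\cite{HLZ}]\label{thm:one}
A minimal $1$-extendable graph of order $n$ has fewer than $5n/2$ edges.
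\end{thm}

Minimal bricks \cite{NT} and minimally $k$-connected graphs \cite{Mader} also have linearly many edges, so one might expect that $f(n,k)=O(kn)$. We know of no earlier result on the order of magnitude of $f(n,k)$ for any fixed $k\ge2$. In this paper, we show that the expected bound fails for every $k\ge3$, and we determine $f(n,k)$ asymptotically for every $k\ge7$.

\begin{thm}\label{thm:main}
Let $n$ be even. As $n/k\to\infty$, we have $f(n,k)\le(1/16+o(1))n^2$. If $k\ge7$, then
\[
f(n,k)=\Big(\frac1{16}+o(1)\Big)n^2 .
\]
\end{thm}

Here $k$ may be fixed or may grow with $n$. The lower bound is a consequence of the following stronger statement.

\begin{thm}\label{thm:lower}
There is an absolute constant $c$ with the following property. For every $k\ge3$ and every even $n\ge ck$, there is a $k$-extendable graph $G_{k,n}$ of order $n$ such that every $k$-extendable spanning subgraph of $G_{k,n}$ has at least\\
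{\rm (i)} $n^2/32-ckn$ edges if $3\le k\le6$;\\
{\rm (ii)} $n^2/16-c(k+\sqrt n)n$ edges if $k\ge7$.
\end{thm}

Thus $k$-extendability, unlike $k$-connectivity, cannot in general be preserved in a sparse spanning subgraph. The condition $k\ge3$ is best possible.

\begin{thm}\label{thm:two}
There is an integer $t$ such that no minimal $2$-extendable graph contains $K_{t,t}$ as a subgraph. Consequently, $f(n,2)=O(n^{2-1/t})$.
\end{thm}

By Theorems \ref{thm:one}, \ref{thm:lower} and \ref{thm:two}, for fixed $k$ we have $f(n,k)=\Theta(n^2)$ if and only if $k\ge3$.

For $k\ge7$, the graph $G_{k,n}$ contains a complete bipartite graph with sides of size about $n/2$ and $n/8$, and each vertex of the smaller side is attached to a triangle of its own. The main point of the upper bound is that such private odd cycles are unavoidable. They allow us to replace each edge, on average, by four pairs of vertices, so that the resulting graph has few triangles. This graph has at most $(1/4+o(1))n^2$ edges, which explains the constant $1/16$.

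\begin{remark}
{\rm For $3\le k\le6$, our results place $f(n,k)$ between $(1/32-o(1))n^2$ and $(1/16+o(1))n^2$ but do not determine the constant. We do not know whether $f(n,2)$ is linear in $n$.}
\end{remark}

Section \ref{sec:pre} contains notation and preliminary results. We prove the upper bound of Theorem \ref{thm:main} in Section \ref{sec:main}, Theorem \ref{thm:lower} in Section \ref{sec:lower}, and Theorem \ref{thm:two} in Section \ref{sec:two}.

\section{Preliminaries}\label{sec:pre}
For a vertex set $S$, let $N(S)$ be the set of vertices outside $S$ with a neighbor in $S$. We write $S+x$ and $S-x$ for $S\cup\{x\}$ and $S\sm\{x\}$. An edge {\em leaves} $S$ if exactly one of its ends is in $S$. For disjoint vertex sets $A$ and $B$, let $e(A,B)$ be the number of edges between them, and let $\nu(A,B)$ be the maximum size of a matching formed by such edges. Components are identified with their vertex sets, and disjoint paths are vertex-disjoint. A graph is {\em factor-critical} if deleting any one vertex leaves a graph with a perfect matching.

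\begin{thm}[\cite{Plummer1980}]\label{thm:con}
Every $k$-extendable graph is $(k+1)$-connected.
\end{thm}

We use two forms of the Gallai--Edmonds theorem.

\begin{thm}[see {\cite[Chapter 3]{LP86}}]\label{thm:GE}
Let $F$ be a graph.\\
{\rm (i)} There is a set $Y\subseteq V(F)$ such that all components of $F-Y$ are factor-critical, and their number minus $|Y|$ is the number of vertices missed by a maximum matching of $F$.\\
{\rm (ii)} Let $D$ be the set of vertices missed by some maximum matching of $F$. Every maximum matching matches $N(D)$ into distinct components of $F[D]$, and matches all but one vertex of each such component within that component.
\end{thm}

In the next three lemmas, $G$ is a minimal $k$-extendable graph. The first is a standard Tutte-type description of minimality; compare \cite{AC1994,FS}.

\begin{lem}\label{lem:cert}
For every edge $e=uv$ of $G$ there is a set $X\subseteq V(G)\sm\{u,v\}$ such that $G[X]$ has a $k$-matching, $G-e-X$ has exactly $|X|-2k+2$ components, all of them factor-critical, and $u$ and $v$ lie in different components.
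\end{lem}
\begin{proof}
The graph $G-e$ is connected and has a $k$-matching. So some $k$-matching $M$ of $G-e$ does not extend to a perfect matching of $G-e$. Since $M$ extends in $G$, a maximum matching of $F:=G-e-V(M)$ misses exactly two vertices. Take $Y$ as in Theorem \ref{thm:GE} (i). Since $F+e$ has a perfect matching, $e$ joins two components of $F-Y$. Now let $X:=Y\cup V(M)$.
\end{proof}

For each edge $e$ we fix one such set $X_e$ and call it the {\em certificate} of $e$. The components of $G-e-X_e$ are its {\em cells}. Each cell has odd order, and $e$ is the only edge between different cells.

\begin{lem}\label{lem:count}
Let $X=X_e$, let $Q$ be a perfect matching of $G$, and let $q(K)$ be the number of edges of $Q$ leaving a cell $K$. Then
\begin{equation}\label{eq:count}
2|Q\cap E(G[X])|+\sum_K(q(K)-1)=2k-2+2|Q\cap\{e\}|.
\end{equation}
Moreover,\\
{\rm (i)} if $Q$ contains a $k$-matching $M$ of $G[X]$, then $e\in Q$, $Q\cap E(G[X])=M$, and $q(K)=1$ for every cell $K$;\\
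{\rm (ii)} if two distinct edges $e_1,e_2$ have a common end, then $G[X_{e_1}\cap X_{e_2}]$ has no $k$-matching.
\end{lem}
\begin{proof}
We have $|X|=2|Q\cap E(G[X])|+\sum_Kq(K)-2|Q\cap\{e\}|$, and there are $|X|-2k+2$ cells. This gives \eqref{eq:count}. Each $q(K)$ is odd, so (i) follows. By (i), a $k$-matching as in (ii) would extend to a perfect matching containing both $e_1$ and $e_2$.
\end{proof}

Now fix a perfect matching $P$ of $G$. Let $x'$ be the vertex matched to $x$ by $P$, and let $S':=\{x':x\in S\}$. A {\em link} is a $P$-alternating path whose first and last edges belong to $P$. In particular, each edge of $P$ is a link. Given a certificate $X_e$, a cell is {\em tight} if exactly one edge of $P$ leaves it. The {\em bad} edges are $e$, the edges of $P$ inside $X_e$, and the edges of $P$ leaving a cell that is not tight. By \eqref{eq:count}, there are at most $3k+1$ bad edges.

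\begin{lem}\label{lem:link}
Let $X$ be a certificate and let $L$ be a link with no bad edge.\\
{\rm (i)} If $L$ starts in $X$, then every cell that it meets is tight, and it ends in a cell. Disjoint links of this kind end in distinct cells.\\
{\rm (ii)} If $L$ starts in a tight cell and does not use the edge of $P$ leaving that cell, then $L$ ends in a tight cell.\\
{\rm (iii)} If $xx'$ leaves a tight cell $K$ and $x'\in K$, then for each $y\in K$ there is a link from $x$ to $y$ inside $K+x$.
\end{lem}
\begin{proof}
From a vertex of $X$, an edge of $P$ that is not bad leads into a tight cell. The only edge of $P$ leaving this cell has then been used. So $L$ either ends in the cell or returns to $X$ by an edge outside $P$, and the argument repeats. In particular, $L$ contains the edge of $P$ leaving the cell in which it ends. This proves (i), and (ii) follows in the same way. For (iii), take the symmetric difference of the edges of $P$ inside $K+x$ with a perfect matching of $K-y$.
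\end{proof}

Let $\mathcal D$ be a digraph and let $W,\Sigma\subseteq V(\mathcal D)$. A {\em $W$--$\Sigma$ path} is a directed path, possibly with one vertex, that starts in $W$ and meets $\Sigma$ exactly in its last vertex. Let $\rho_\Sigma(W)$ be the maximum number of disjoint $W$--$\Sigma$ paths.

\begin{thm}[\cite{IP,Mason}]\label{thm:gammoid}
The function $\rho_\Sigma$ is the rank function of a matroid on $V(\mathcal D)$ that is representable over the reals. Its dual is the transversal matroid of the sets $N^+(x)+x$, $x\notin\Sigma$, where $N^+(x)$ is the set of out-neighbors of $x$.
\end{thm}

\begin{lem}\label{lem:Lambda}
One can assign to each $W\subseteq V(\mathcal D)$ a set $\Lambda(W)\subseteq\Sigma$, consisting of the last vertices of $\rho_\Sigma(W)$ disjoint $W$--$\Sigma$ paths, so that $\Lambda(W_1)\subseteq\Lambda(W_2)$ whenever $W_1\subseteq W_2$.
\end{lem}
\begin{proof}
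The set $\Sigma$ is a basis of the matroid. Represent the matroid by the rows of a matrix whose columns are indexed by $\Sigma$, the rows of $\Sigma$ being the unit vectors. If the square submatrix with rows $W_0$ and columns $\Lambda_0$ is nonsingular, then $W_0$ and $\Sigma\sm\Lambda_0$ are disjoint and together form a basis. So there are disjoint $W_0$--$\Sigma$ paths whose last vertices form $\Lambda_0$.

Order the columns. Let $\Lambda(W)$ consist of the columns that, when restricted to the rows in $W$, are not linear combinations of earlier columns. These are $\rho_\Sigma(W)$ independent columns, and none is lost when rows are added.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
The following lemma is the source of the private odd cycles mentioned in the introduction.

\begin{lem}\label{lem:key}
Let $e=uv$ be an edge of a minimal $k$-extendable graph $G$, let $X=X_e$, and let $C$ be the cell containing $v$. Let $I$ be an independent set with $u\notin I\cup N(I)$ and $\nu\big(X\sm I,\,C\sm(I\cup N(I))\big)\ge2k$. Then
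\[
\nu\big(I,N(I)\sm(X+v)\big)=\nu\big(I,N(I)\sm X\big).
\]
\end{lem}
\begin{proof}
Suppose not. By K\"onig's theorem, the bipartite graph between $I$ and $N(I)\sm X$ has a minimum vertex cover containing $v$. Let $J$ be the part of this cover outside $I$. Let $I_0$ be the set of vertices of $I$ that are not in the cover and have a neighbor in $J$. A maximum matching matches $J$ into $I_0$, so
\[
v\in J=N(I_0)\sm X\quad\mbox{and}\quad|I_0|\ge|J|.
\]
Let $\mathcal C$ be the set of cells that meet $J$. Then $C\in\mathcal C$, and since $u,v\notin I$, every vertex of $I_0\sm X$ lies in a cell of $\mathcal C$. For $K\in\mathcal C$ and $y\in J\cap K$, a perfect matching of $K-y$ shows that $|J\cap K|>|I_0\cap K|$. Summing over $\mathcal C$, we obtain $|I_0\cap X|\ge|\mathcal C|$.

Let $M$ be a $k$-matching of $G[X]$, let $Q\supseteq M$ be a perfect matching, and let $j$ be the number of edges of $M$ that meet $I_0$. By Lemma \ref{lem:count} (i), $Q$ matches the $|I_0\cap X|-j$ vertices of $(I_0\cap X)\sm V(M)$ into distinct cells of $\mathcal C\sm\{C\}$. Let $\mathcal C_1$ consist of the remaining cells of $\mathcal C\sm\{C\}$. Then
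\begin{equation}\label{eq:C1}
|\mathcal C_1|=|\mathcal C|-1-|I_0\cap X|+j<j.
\end{equation}

Let $\hat X:=(X\sm I_0)\cup J$, and let $K^\circ:=K\sm(I_0\cup J)$ for $K\in\mathcal C_1$. For each $K\in\mathcal C_1$ with $|K^\circ|$ even, we choose an edge $f_K$ from $J\cap K$ to $\hat X\cup K^\circ$ as follows.
\begin{itemize}
\item If $K$ is a single vertex, then this vertex is in $J$ and is not $u$. Take its edge in $Q$. The other end lies in $X\sm(V(M)\cup I_0)$, as $K\in\mathcal C_1$.
\item If $|K|>1$ and $K\cap I_0=\emptyset$, take any edge of $K$ that meets $J$.
\item If $K$ contains a vertex $a\in I_0$, take an edge of a perfect matching of $K-a$ that meets $J$ and avoids $I_0$. It exists since $|J\cap K|>|I_0\cap K|$.
\end{itemize}
Suppose that $s$ edges are chosen, and that $s_1$ of them lie inside $\hat X$. By \eqref{eq:C1}, $s<j$. These edges and the $k-j$ edges of $M$ avoiding $I_0$ form a matching. By hypothesis, we can add $j-s$ edges between $X\sm I$ and $C\sm(I\cup N(I))$ to obtain a $k$-matching $\hat M$. It covers $2k-j+s_1$ vertices of $\hat X$. So
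\begin{equation}\label{eq:hatX}
|\hat X\sm V(\hat M)|=|X|-|I_0\cap X|+|J|-2k+j-s_1.
\end{equation}

Each of the following disjoint sets has odd size and is a union of components of $G-V(\hat M)-\hat X$: the cells outside $\mathcal C$, the single vertices of $I_0$, and $|\mathcal C_1|-s_1$ of the sets $K^\circ\sm V(\hat M)$. Their number is
\[
|X|-2k+2-|\mathcal C|+|I_0|+|\mathcal C_1|-s_1.
\]
By \eqref{eq:C1}, this exceeds \eqref{eq:hatX} by $1+|I_0|-|J|\ge1$. Hence $\hat M$ does not extend to a perfect matching, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A $k$-extendable spanning subgraph with the fewest edges is minimal, so the lower bound follows from Theorem \ref{thm:lower}. For the upper bound, fix $0<\eta<1/100$ and let
\[
j_0:=\lceil\eta^{-2}\rceil,\qquad\beta_j:=\eta^{2j+1}\ \ (0\le j\le j_0),\qquad\delta:=\eta^3\beta_{j_0},\qquad\eps:=\delta^2.
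\]
Let $G$ be a minimal $k$-extendable graph of order $n$, where $n/k$ is sufficiently large in terms of $\eta$. We show that $|E(G)|\le n^2/16+O(\eta)n^2$. All constants implicit in $O(\cdot)$ are absolute. Fix a perfect matching $P$.

\medskip\noindent{\bf Step 1. A regular partition and a closure operation.}
By the regularity lemma \cite{Sz}, all but at most $\eps n$ vertices can be split into $\ell$ {\em clusters} of equal size $m$, where $1/\eps\le\ell\le\ell_0(\eps)$, so that all but $\eps\ell^2$ pairs of clusters are $\eps$-regular. Here a pair is $\eps$-regular if the edge density between any two subsets of size at least $\eps m$, one from each cluster, is within $\eps$ of the density of the pair.

Two clusters are {\em adjacent} if they form an $\eps$-regular pair of density at least $\eta$. All but $O(\eta)n^2$ edges join adjacent clusters. For a cluster $U$, let $W(U)$ be the union of the clusters adjacent to $U$. Let $N^*(u):=N(u)\cap W(U)$ for $u\in U$, and let $N^*(u):=\emptyset$ if $u$ is in no cluster. By regularity,
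\begin{equation}\label{eq:reg}
e(A,B)\ge|B|(\eta|A|-2\eps n)\quad\mbox{for all $A\subseteq W(U)$ and $B\subseteq U$ with $|B|\ge\eps m$.}
\end{equation}
In particular, for each $A\subseteq W(U)$, fewer than $\eps m$ vertices of $U$ have fewer than $\eta|A|-2\eps n$ neighbors in $A$. We call these vertices {\em deficient} for $A$.

For $W\subseteq V(G)$ and $q>0$, let $\cl_q(W)$ be the smallest set $Y$ with the following property: if there are at least $qn$ disjoint links from $W\cup Y$ to $N^*(y)$, then $y\in Y$. This set is obtained by adding vertices one at a time to the empty set, and it need not contain $W$. It follows from the definition that, for $q<q_1$,
\begin{equation}\label{eq:trans}
\mbox{if }\ |W_1\sm(W\cup\cl_q(W))|\le(q_1-q)n,\ \mbox{ then }\ \cl_{q_1}(W_1)\subseteq\cl_q(W).
\end{equation}
For each $U$, the sets $\cl_{\beta_j}(W(U))$ increase with $j$. So we can choose $j<j_0$ such that, with
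\[
\beta:=\beta_j,\qquad\gamma:=\beta_{j+1}=\eta^2\beta,\qquad Y^-(U):=\cl_\beta(W(U)),\qquad Y(U):=\cl_\gamma(W(U)),
\]
we have
\begin{equation}\label{eq:stable}
\sum_U|Y(U)\sm Y^-(U)|\le\eta^2\ell n.
\end{equation}
Call $u\in U$ {\em typical} if $|Y(U)\sm\cl_\delta(N^*(u))|\le\delta n$.

\begin{claim}\label{cl:typical}
All but at most $\delta m$ vertices of each cluster $U$ are typical.
\end{claim}
\begin{proof}
List $Y(U)$ in an order in which its vertices can be added. For each $y\in Y(U)$, fix at least $\gamma n$ disjoint links that start in $W(U)$ or at earlier vertices of the list, and end in $N^*(y)$. Let $A_y$ be the set of their starting vertices in $W(U)$. All but at most $\eps m/\delta=\delta m$ vertices $u\in U$ are deficient for $A_y$ for at most $\delta n$ vertices $y$. Fix such a vertex $u$.

We show by induction along the list that $y\in\cl_\delta(N^*(u))$ whenever $u$ is not deficient for $A_y$. Indeed, the number of links fixed for $y$ that start in $N^*(u)\cup\cl_\delta(N^*(u))$ is at least
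\[
(\eta|A_y|-2\eps n)+\max\{0,\gamma n-|A_y|\}-\delta n\ge\eta\gamma n-2\delta n\ge\delta n.\qedhere
\]
\end{proof}

\noindent{\bf Step 2. Orienting the edges.}
Let $uv$ be an edge between adjacent clusters $U\ni u$ and $V\ni v$. Discard it if
\begin{itemize}
\item[(a)] $u$ or $v$ is not typical, or
\item[(b)] $|N(u)\cap V|<\eta m/2$ or $|N(v)\cap U|<\eta m/2$, or
\item[(c)] $|X_{uv}\cap U|\ge\eps m$ and $|X_{uv}\cap V|\ge\eps m$.
\end{itemize}
By Claim \ref{cl:typical} and regularity, (a) and (b) discard $O(\delta)n^2$ edges. In case (c), $G[X_{uv}]$ has at least $\theta n^2$ edges, where $\theta:=\eps^3/(4\ell_0^2)$. By Lemma \ref{lem:count} (ii), two such graphs belonging to edges with a common end share at most $2kn$ edges. If $s:=\lceil1/\theta\rceil$ edges of type (c) had a common end, then $G$ would have at least $n^2-s^2kn>n^2/2$ edges. So (c) discards at most $sn\le\delta n^2$ edges.

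Orient each edge between adjacent clusters that is not discarded as an {\em arc} $(u,v)$, in such a way that the cluster $U$ of its {\em tail} $u$ satisfies $|X_{uv}\cap U|<\eps m$.

\begin{claim}\label{cl:arc}
Let $(u,v)$ be an arc with $u\in U$, let $X=X_{uv}$, and let $C$ be the cell containing $v$. Then\\
{\rm (i)} each cluster adjacent to $U$ has fewer than $\eps m$ vertices outside $X\cup C$, and $|N^*(u)\sm X|\le2\eps n$;\\
{\rm (ii)} $\cl_\delta(N^*(u))\subseteq X$, and so $v\notin\cl_\delta(N^*(u))$;\\
{\rm (iii)} $u\notin\cl_\delta(N^*(v))$.
\end{claim}
\begin{proof}
The set $C\cap U$ contains $(N(v)\cap U)\sm(X+u)$, so it has at least $\eps m$ vertices. All its neighbors lie in $X\cup C$. Now (i) follows from regularity and $N(u)\cap C=\{v\}$.

Suppose that there are at least $\delta n$ disjoint links from $N^*(u)\cup X$ to $N^*(y)$. All but $2\eps n+3k+1$ of them start in $X$ and have no bad edge. By Lemma \ref{lem:link} (i), $y$ has neighbors in at least three cells, so $y\in X$. This proves (ii).

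Let $S:=\{y:|N^*(y)\sm X|>2\eps n\}$. Then $u\notin S$. Every cell meeting $S$ has more than $\eps n$ vertices, so $N^*(v)\cup S$ meets at most $2+1/\eps$ cells. Suppose that $y\notin S$ and that there are at least $\delta n$ disjoint links from $N^*(v)\cup S$ to $N^*(y)$. Read backwards, all but $2\eps n+3k+1$ of them start in $X$ and have no bad edge. These end in distinct cells, which is impossible. Hence $\cl_\delta(N^*(v))\subseteq S$, and (iii) holds.
\end{proof}

Both ends of an arc are typical. So, by Claim \ref{cl:arc} (ii) and (iii), each $u\in U$ is joined by arcs, in either direction, to at most $\delta n$ vertices of $Y(U)$. Therefore $\sum_Ue(U,W(U)\cap Y(U))=O(\delta)n^2$, and \eqref{eq:reg} gives
\begin{equation}\label{eq:clean}
\sum_Um\,|W(U)\cap Y(U)|=O(\delta/\eta)n^2.
\end{equation}
Call a cluster $U$ {\em active} if at least $\eps m$ of its vertices are tails of arcs and
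\begin{equation}\label{eq:active}
|W(U)|\ge4\eta n,\qquad|W(U)\cap Y(U)|\le\eta n,\qquad|Y(U)\sm Y^-(U)|\le\eta n.
\end{equation}
By \eqref{eq:stable} and \eqref{eq:clean}, all but $O(\eta)n^2$ edges of $G$ are arcs with tail in an active cluster. Let $R(U):=W(U)\cup Y(U)$.

\begin{claim}\label{cl:nolinks}
If $U$ is active, then there are fewer than $\gamma n$ disjoint links with both ends in $R(U)$.
\end{claim}
\begin{proof}
Suppose that there are at least $\gamma n$ such links, and let $A$ be the set of their starting vertices in $W(U)$. Choose an arc $(u,v)$ whose tail $u\in U$ is not deficient for $A$, and let $X$ and $C$ be as in Claim \ref{cl:arc}. The set $X$ misses at most $2\eps n$ vertices of $N^*(u)$ and at most $\delta n$ vertices of $Y(U)$. So at least $\eta\gamma n-4\eps n-\delta n-(3k+1)>3\delta n$ of the links start in $X$ and have no bad edge. They end in distinct cells. But $|R(U)\sm(X\cup C)|\le\eps n+\delta n$, a contradiction.
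\end{proof}

\noindent{\bf Step 3. Finding private odd cycles.}
A {\em flower} with {\em stem} $x$ consists of the edge $xx'$ and an odd cycle through $x'$ whose other vertices are all matched by edges of $P$ on the cycle. Each vertex of the cycle is joined to $x$ by a link inside the flower.

Let $t:=\lceil\eps^{-2}\rceil$. Choose a maximal family of flowers with distinct stems, each with at most $1/\eps$ vertices, such that no vertex lies in more than $t$ of them. A vertex lying in exactly $t$ of them is {\em saturated}. There are at most $n/(\eps t)\le\eps n$ saturated vertices. Let $\Sigma$ be the set of stems of the family. For $x\in\Sigma$, let $g(x)$ be the vertex set of one edge of $P$ on the cycle of its flower, and let $g(S):=\bigcup_{x\in S}g(x)$.

Let $\mathcal D$ be the digraph on $V(G)$ in which $N^+(x)=N(x')-x$. Write $\rho:=\rho_\Sigma$, and take $\Lambda$ from Lemma \ref{lem:Lambda}.

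\begin{claim}\label{cl:flower}
Let $X=X_{uv}$ be a certificate, let $I$ be the set of vertices other than $u,v$ that form cells of order one, and let $Z\subseteq X$. Then\\
{\rm (i)} $\rho(Z)$ differs from $r(Z):=|Z|-|I|+\nu(I,X\sm Z)$ by at most $3\eps n$;\\
{\rm (ii)} for all but at most $3\eps n$ vertices $x\in\Lambda(Z)$, one can choose a subgraph of $G$ containing a link from $Z$ to each vertex of $g(x)$, so that the chosen subgraphs are pairwise disjoint.
\end{claim}
\begin{proof}
We have $I'\subseteq N(I)\subseteq X$. Let $B:=X\sm I'$. By Theorem \ref{thm:gammoid} and the formula for the rank of a dual matroid, $r(Z)$ is the maximum number of disjoint $Z$--$B$ paths in $\mathcal D[X]$.

Let $B_0$ be the set of $x\in X\cap\Sigma$ whose flower has no bad edge. For such $x$, Lemma \ref{lem:link} (i) shows that the cycle of the flower lies in the tight cell containing $x'$. Thus $B_0\subseteq B$, and these cycles are disjoint from each other and from $X\cup I$. Also $|(X\cap\Sigma)\sm B_0|\le(3k+1)t$.

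Let $x\in B\sm\Sigma$. Apart from at most $6k+2$ such vertices $x$, the vertex $x'$ lies in a tight cell $K$ with $|K|>1$. Lemma \ref{lem:link} (iii), applied to a neighbor of $x'$ in $K$, gives a flower with stem $x$ inside $K+x$. By the maximality of our family, $K+x$ has more than $1/\eps$ vertices or contains a saturated vertex. The sets $K+x$ are disjoint, so $|B\sm\Sigma|\le6k+2+2\eps n$. Hence $B_1:=(B\cup(X\cap\Sigma))\sm B_0$ has at most $3\eps n$ vertices.

A directed path starting in $X$ cannot leave $X$ before it has met $B$. So the $Z$--$\Sigma$ paths of $\mathcal D$ avoiding $B_1$ are precisely the $Z$--$B$ paths of $\mathcal D[X]$ avoiding $B_1$. This proves (i). Such a path $x_1\dots x_s$ has $x_1',\dots,x_{s-1}'\in I$ and $x_s\in B_0$. Associate with it the union of the link $x_1x_1'\dots x_sx_s'$ and the flower of $x_s$. Disjoint paths give disjoint subgraphs, and (ii) follows.
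\end{proof}

Call an arc $(u,v)$ with $u\in U$ {\em heavy} if $|N(v)\cap U|\ge(1/2+2\eps)m$. Let $h(U)$ be the number of heavy arcs with tail in $U$.

\begin{claim}\label{cl:rank}
For each active cluster $U$ there is a set $Z(U)\subseteq W(U)\cup Y^-(U)$, contained in a certificate, such that $\rho(Z(U))\ge\rho(Y(U))+h(U)/m-2\eta n$.
\end{claim}
\begin{proof}
Among the tails in $U$, choose $u$ to be the tail of the largest number of heavy arcs. Fix an arc $(u,v_0)$, heavy if possible. Let $X_0:=X_{uv_0}$, let $C_0$ be its cell containing $v_0$, and define $I$ and $r$ from $X_0$ as in Claim \ref{cl:flower}. Let
\[
S:=\{v\ne v_0:(u,v)\mbox{ is a heavy arc}\},\qquad Y_0:=Y^-(U)\cap\cl_\delta(N^*(u)),\qquad Z(U):=Y_0\cup S.
\]
Then $|S|\ge h(U)/m-1$ and $|Y(U)\sm Y_0|\le(\eta+\delta)n$.

Two distinct vertices $v,w\in S+v_0$ have at least $4\eps m$ common neighbors in $U$. One of them lies outside $X_{uv}+u$, and hence in the cell of $X_{uv}$ containing $v$. Since $w$ is also adjacent to $u$, we get $w\in X_{uv}$. Together with Claim \ref{cl:arc} (ii), this gives
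\begin{equation}\label{eq:inside}
Z(U)\subseteq X_0,\qquad S\cap Y_0=\emptyset,\qquad Z(U)-v\subseteq X_{uv}\ \mbox{ for all }v\in S.
\end{equation}

Let $v\in S$, let $X=X_{uv}$, and let $C$ be its cell containing $v$. We check the hypotheses of Lemma \ref{lem:key}. The set $I$ is independent and $N(I)\subseteq X_0$, so $u\notin I\cup N(I)$. At least $2\eps m-1$ common neighbors of $v$ and $v_0$ in $U$ lie in $C\cap C_0$, and hence outside $I\cup N(I)$. By Claim \ref{cl:arc} (i), at least $\eta m/2-2\eps m-2$ neighbors of $u$ in the cluster of $v$ lie in $X\cap X_0\subseteq X\sm I$. Both numbers exceed $\eps m+2k$. By regularity, we can greedily choose a $2k$-matching between these two sets.

Lemma \ref{lem:key} now gives $\nu(I,X_0\sm(X+v))=\nu(I,X_0\sm X)$. The function $\nu(I,\cdot)$ is the rank function of a matroid on $X_0$. Hence $\nu(I,X_0\sm(Z+v))=\nu(I,X_0\sm Z)$ for every $Z\subseteq X\cap X_0$, that is, $r(Z+v)=r(Z)+1$. By \eqref{eq:inside}, we may add the vertices of $S$ to $Y_0$ one at a time and obtain $r(Z(U))=r(Y_0)+|S|$. By Claim \ref{cl:flower} (i),
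\[
\rho(Z(U))\ge\rho(Y_0)+|S|-6\eps n\ge\rho(Y(U))+h(U)/m-2\eta n.\qedhere
\]
\end{proof}

For an active cluster $U$, let
\[
\Phi(U):=g(\Lambda(Z(U)))\sm g(\Lambda(Y(U))).
\]
By Claims \ref{cl:flower} (ii) and \ref{cl:rank},
\begin{equation}\label{eq:Phi}
|\Phi(U)|\ge2(\rho(Z(U))-3\eps n)-2\rho(Y(U))\ge2h(U)/m-5\eta n.
\end{equation}
By Claims \ref{cl:nolinks} and \ref{cl:flower} (ii), for every $Z\subseteq R(U)$ that is contained in a certificate,
\begin{equation}\label{eq:overlap}
|R(U)\cap R(U)'|\le2\gamma n\quad\mbox{and}\quad|g(\Lambda(Z))\cap(R(U)\cup R(U)')|\le3\gamma n.
\end{equation}

\medskip\noindent{\bf Step 4. An auxiliary graph with few triangles.}
Let $T$ be the union of the active clusters. For an active cluster $U$, let
\[
\Gamma(U):=W(U)'\cup(W(U)\sm T)\cup\Phi(U).
\]
Let $\Gamma$ be the set of ordered pairs $(x,y)$ with $x\in U$ and $y\in\Gamma(U)$ for some active $U$. Let $p$ be the number of unordered pairs of adjacent clusters of which at least one is active. Each such pair contributes exactly $2m^2$ to the sum of $m(|W(U)|+|W(U)\sm T|)$ over the active clusters $U$. So \eqref{eq:Phi} and \eqref{eq:overlap} give
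\[
|\Gamma|\ge2pm^2+2\sum_{U\text{ active}}h(U)-O(\eta)n^2.
\]
Suppose that one of these $p$ pairs carries $a$ arcs with tail in $T$, of which $h$ are heavy. If its density is at most $1/2+3\eps$, then $4a\le2m^2+12\eps m^2$. Otherwise $h\ge a-2\eps m^2$ by regularity, and so $4a\le2m^2+2h+4\eps m^2$. Summing over the pairs, we obtain
\begin{equation}\label{eq:four}
4|E(G)|\le|\Gamma|+O(\eta)n^2.
\end{equation}

For active clusters $U$ and $U_1$, write $U\succ U_1$ if $|W(U_1)\sm Y(U)|\le\beta n/2$.

\begin{claim}\label{cl:order}
Let $U$ be an active cluster.\\
{\rm (i)} All but $O(\eta)n$ vertices of $\Gamma(U)\cap T$ lie in clusters $U_1$ with $U\succ U_1$.\\
{\rm (ii)} If $U\succ U_1$, then $|Y(U)|>|Y(U_1)|$ and $|\Gamma(U)\cap\Gamma(U_1)|=O(\eta)n$.
\end{claim}
\begin{proof}
Write $W:=W(U)$ and $Y:=Y(U)$.

(i) Let $B:=\Gamma(U)\cap T\subseteq W'\cup\Phi(U)$. If $y\notin Y$, then there are fewer than $\gamma n$ disjoint links from $R(U)$ to $N^*(y)$. So $|N^*(y)\cap W'|\le2\gamma n$, and $|N^*(y)\cap\Phi(U)|\le3\gamma n$ by Claim \ref{cl:flower} (ii). Hence $\sum_{b\in B}|N^*(b)\sm Y|\le5\gamma n^2$. By \eqref{eq:reg}, an active cluster $U_1$ with $U\not\succ U_1$ and $|B\cap U_1|\ge\eps m$ contributes at least $|B\cap U_1|\eta\beta n/4$ to this sum. So there are at most $\eps n+20\gamma n/(\eta\beta)\le21\eta n$ exceptional vertices.

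(ii) By \eqref{eq:trans}, $Y^-(U_1)\subseteq Y$. By \eqref{eq:active},
\[
|Y|\ge|Y^-(U_1)\cup W(U_1)|-\beta n/2\ge|Y(U_1)|+2\eta n-\beta n/2>|Y(U_1)|.
\]
Let $Z_1:=Z(U_1)\cap Y$. Then $|Z(U_1)\sm Z_1|\le\beta n/2$, and so $|\Lambda(Z(U_1))\sm\Lambda(Z_1)|\le\beta n/2$ by Lemma \ref{lem:Lambda}. Therefore all but $2\beta n$ vertices of $\Gamma(U_1)$ lie in $(Y\cup Y')\cup g(\Lambda(Z_1))$. On the other hand, $\Gamma(U)\subseteq(W\cup W')\cup\Phi(U)$.

By \eqref{eq:active} and \eqref{eq:overlap}, the sets $W\cup W'$ and $Y\cup Y'$ share at most $2\eta n+2\gamma n$ vertices. By \eqref{eq:overlap}, each of $\Phi(U)\cap(Y\cup Y')$ and $g(\Lambda(Z_1))\cap(W\cup W')$ has at most $3\gamma n$ vertices. Finally, $\Lambda(Z_1)\subseteq\Lambda(Y)$, so $g(\Lambda(Z_1))$ is disjoint from $\Phi(U)$. This proves (ii).
\end{proof}

Delete from $\Gamma$ all pairs $(x,y)$ such that $x\in U$ and $y\in U_1$ for active clusters with $U\not\succ U_1$. By Claim \ref{cl:order} (i), inequality \eqref{eq:four} remains true. Only vertices of $T$ have out-neighbors in $\Gamma$, so by Claim \ref{cl:order} (ii), $\Gamma$ is now an acyclic orientation of a simple graph. Each triangle of this graph consists of a pair $(x,y)\in\Gamma$ and a common out-neighbor of $x$ and $y$. By Claim \ref{cl:order} (ii) again, the number $\tau$ of triangles is $O(\eta)n^3$. With degrees taken in this graph, the Cauchy--Schwarz inequality gives
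\[
3\tau\ge\sum_{(x,y)\in\Gamma}(d(x)+d(y)-n)\ge\frac{4|\Gamma|}{n}\Big(|\Gamma|-\frac{n^2}4\Big).
\]
Hence $|\Gamma|\le n^2/4+O(\eta)n^2$. By \eqref{eq:four}, $|E(G)|\le n^2/16+O(\eta)n^2$.
\end{proof}

\section{Sharpness of the upper bound}\label{sec:lower}
In this section we prove Theorem \ref{thm:lower}. The graph $G_{k,n}$ has an independent set $S$, partitioned into sets $H$, $Z$, $O$, $R$ and $B$, where $|O|=k-1$. The components of $G_{k,n}-S$, and their edges to $S$, are as follows.
\begin{itemize}
\item For each $x\in B\cup R$ there is a triangle $T_x=\{x_1,x_2,x_3\}$, completely joined to $H$. The vertex $x$ is adjacent to $x_1$ and $x_2$. If $x\in R$, then it is also adjacent to $x_3$.
\item There is a family $\Pi$ of edges $\pi=a_\pi b_\pi$, called {\em pairs}, some of which are {\em main} pairs. Each pair $\pi$ comes with a set $Z_\pi\subseteq Z$. The vertex $a_\pi$ is completely joined to $H\cup Z_\pi$, and also to $B$ if $\pi$ is main. Each pair is either {\em plain} or has a {\em color} $r\in R$. If $\pi$ is plain, then $b_\pi$ has the same neighbors in $S$ as $a_\pi$. If $\pi$ has color $r$, then the neighborhood of $b_\pi$ in $S$ is $O+r$.
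\item There is a complete graph $K$ with $|K|\ge|S\sm B|+3k$, completely joined to $S$.
\end{itemize}
We take $|B|=p$ and exactly $2p$ main pairs, where $p:=\lfloor(n-11k-6|Z|)/8\rfloor$. The other data depend on $k$.

If $3\le k\le6$, let $|H|=2k-2$, $Z=\emptyset$ and $R=\{r\}$. All main pairs have color $r$. There are $k-3$ further pairs, and they are plain.

If $k\ge7$, let $|H|=2k-4$ and $R=\{r^1,r^2,r^3,r^4\}$, and let $Z$ be the union of disjoint sets $Z^1,Z^2$ of size $\lceil\sqrt n\rceil$. The main pairs are plain. Their sets $Z_\pi$ are distinct, and each consists of one vertex of $Z^1$ and one vertex of $Z^2$. The further pairs are the following: $k-7$ plain pairs with $Z_\pi=\emptyset$; for each $z\in Z^1$, two pairs with $Z_\pi=\{z\}$, of colors $r^1$ and $r^2$; and for each $z\in Z^2$, two pairs with $Z_\pi=\{z\}$, of colors $r^3$ and $r^4$.

In both cases $|H|\ge k+1$ and $|S\sm B|\le3k+|Z|$, and at most $8p+5k+5|Z|$ vertices lie outside $K$. So we can choose $|K|$ to make the order exactly $n$. We have $p\ge1$ when $c$ is large.

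For $\Pi_0\subseteq\Pi$, let $Z(\Pi_0):=\bigcup_{\pi\in\Pi_0}Z_\pi$. Let $w(\Pi_0)$ be the number of plain pairs in $\Pi_0$ plus the number of distinct colors occurring in $\Pi_0$.

\begin{lem}\label{lem:param}
{\rm (i)} If $\Pi_0$ contains a main pair, then $|H|+|Z(\Pi_0)|\ge k+\min\{k,w(\Pi_0)\}$.\\
{\rm (ii)} If $\Pi_0$ contains no main pair, then $|H|+|Z(\Pi_0)|\ge k+\lfloor(k+w(\Pi_0))/2\rfloor$.\\
{\rm (iii)} Each main pair is the only main pair of some family $\Pi_0$ with $|\Pi_0|=w(\Pi_0)=k-2$ and $|H|+|Z(\Pi_0)|=2k-2$.
\end{lem}
\begin{proof}
Let $k\le6$. Then $w(\Pi_0)\le k-2$, and $w(\Pi_0)\le k-3$ if $\Pi_0$ has no main pair. This gives (i) and (ii). For (iii), add the $k-3$ plain pairs to the given pair.

Let $k\ge7$ and $\zeta:=|Z(\Pi_0)|$. In (i) we have $\zeta\ge2$, and the inequality is clear if $\zeta\ge4$. If $\zeta\in\{2,3\}$, then $\Pi_0$ has at most $\zeta-1$ main pairs. So $w(\Pi_0)\le(k-7)+4+(\zeta-1)$, as required. In (ii) we have $w(\Pi_0)\le k-7+2\zeta$, so the right side is at most $2k-4+\zeta$. For (iii), add to the main pair $\pi$ the $k-3$ further pairs $\sigma$ with $Z_\sigma\subseteq Z_\pi$.
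\end{proof}

\begin{pro}\label{pro:ext}
The graph $G_{k,n}$ is $k$-extendable.
\end{pro}
\begin{proof}
The graph is connected and has a $k$-matching. We extend a given $k$-matching $M$ in four stages.

First, call $b_\pi$ {\em stranded} if $\pi$ is colored and $M$ covers $a_\pi$ but not $b_\pi$. The set $O\cup\{a_\pi:\pi\in\Pi\}$ is independent. So the number of stranded vertices plus $|O\cap V(M)|$ is at most $k$. If it is less than $k$, match the stranded vertices into $O$. Otherwise we are in the {\em exceptional case}: each edge of $M$ covers a vertex of $O$ or a vertex $a_\pi$ with $b_\pi$ stranded. Then $M$ avoids $R$ and all triangles $T_x$. In this case, match one stranded vertex to its color and the others into $O$.

Second, consider each triangle $T_x$. If it has an odd number of uncovered vertices, match one of them to $x$ if this is possible, and otherwise set one of them aside as a {\em request}. Then match the remaining two uncovered vertices of $T_x$, if there are any, to each other. A request arises in $T_x$ in one of three ways:
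\begin{itemize}
\item[(a)] $x$ is already covered;
\item[(b)] $x\in B$ is uncovered and $x_1x_2\in M$;
\item[(c)] $x\in B$ is uncovered and $M$ matches both $x_1$ and $x_2$ into $H$.
\end{itemize}
If a pair has exactly one uncovered vertex, then this vertex is also a {\em request}. In a colored pair $\pi$ it can only be $a_\pi$. So every request is completely joined to $H$.

Third, we match the requests to uncovered vertices of $S$. In the exceptional case, each edge of $M$ covers at most one vertex of $H$ or causes at most one request, and does not do both. There is one further request, in the triangle of the color used. Since $|H|\ge k+1$, all requests can be matched into $H$.

In the other case we verify Hall's condition. Let $\Omega$ be a nonempty set of requests, let $\Pi_0$ be the family of pairs meeting $\Omega$, and let $s$ be the number of requests of type (c) in $\Omega$. Let $\mu:=|(H\cup Z(\Pi_0))\cap V(M)|$. Charge each of these $\mu$ vertices to the edge of $M$ covering it. Charge each request of type (a) in $\Omega$ to the edge covering $x$, and each of type (b) to the edge $x_1x_2$. Since $S$ is independent, no edge has been charged twice so far. Now charge each request of $\Omega$ lying in a pair to the edge of $M$ covering the other vertex of that pair.

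No edge is charged three times. An edge charged twice meets a plain pair of $\Pi_0$, or joins a colored pair of $\Pi_0$ to its color. So the number $d$ of such edges satisfies $d\le w(\Pi_0)$. Each request of type (c) involves two edges of $M$ that meet no pair, so $d+2s\le k$. We have
\[
|\Omega|+\mu\le k+d+s.
\]
The set $\Omega$ has $|H|+|Z(\Pi_0)|-\mu$ uncovered neighbors in $H\cup Z$. If $\Pi_0$ has no main pair, this number is at least $|\Omega|$ by Lemma \ref{lem:param} (ii), since $d+s\le\lfloor(k+d)/2\rfloor$. If $\Pi_0$ has a main pair, then $\Omega$ is also adjacent to the $s$ uncovered vertices $x\in B$ of its requests of type (c), and Lemma \ref{lem:param} (i) applies. Thus Hall's condition holds.

Finally, all vertices that are still uncovered lie in $S\cup K$. A vertex $x\in B$ can be among them only if $M$ meets $T_x$. So at most $|S\sm B|+k$ of them lie in $S$, and they can be matched into $K\sm V(M)$. The rest of $K$ has even order and hence a perfect matching.
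\end{proof}

\begin{pro}\label{pro:forced}
Every $k$-extendable spanning subgraph $G$ of $G_{k,n}$ contains all edges of $G_{k,n}$ between the main pairs and $B$.
\end{pro}
\begin{proof}
Suppose that such an edge $uv$ is missing from $G$, where $u$ lies in a main pair $\pi$ and $v\in B$. Take $\Pi_0\ni\pi$ as in Lemma \ref{lem:param} (iii), and let
\[
X:=H\cup Z(\Pi_0)\cup R\cup(B-v).
\]
We build a $k$-matching $M$ of $G$, using the fact that $G$ is $(k+1)$-connected.

Each of $v_1,v_2$ has a neighbor in $H$, and together they have at least $k-1\ge2$ neighbors in $H$. So we can match both into $H$. For each colored $\sigma\in\Pi_0$, the vertex $b_\sigma$ has degree $k+1$ in $G_{k,n}$, so all its edges are in $G$. Match $b_\sigma$ to its color. These colors are distinct, as $w(\Pi_0)=|\Pi_0|$. If $\pi$ is plain, then $k\ge7$, and the vertex of $\pi$ other than $u$ has at least $k-1$ neighbors in $X\sm R$. Match it to an unused one. For each remaining plain pair $\sigma\in\Pi_0$, the vertex $a_\sigma$ has at least $k$ neighbors in $X$. Match it to an unused one.

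Now $|M|=k$ and $|X\sm V(M)|=|R|+|B|+k-3$. Each of the following odd sets is a union of components of $G-V(M)-X$: the triangles $T_x$ with $x\ne v$, the vertex $v_3$, and the uncovered vertex of each pair of $\Pi_0$. There are $|R|+|B|+k-2$ of them. So $M$ does not extend to a perfect matching of $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The number of edges between the main pairs and $B$ is $2p^2=n^2/32-O(kn)$ if $k\le6$, and $4p^2=n^2/16-O(kn+n^{3/2})$ if $k\ge7$. The result follows from Propositions \ref{pro:ext} and \ref{pro:forced}.
\end{proof}

\section{Sharpness of $k\ge3$}\label{sec:two}
\begin{proof}[Proof of Theorem \ref{thm:two}]
The second assertion follows from the first by the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}. Suppose that a minimal $2$-extendable graph $G$ contains a complete bipartite graph with sufficiently large sides $U$ and $V$. For $u\in U$ and $v\in V$, we have $U-u\subseteq X_{uv}$ or $V-v\subseteq X_{uv}$, since otherwise a second edge joins the cells of $u$ and $v$. By the bipartite Ramsey theorem and symmetry, we may assume that $V-v\subseteq X_{uv}$ always holds, that $|U|=18$, and that $V$ is still large.

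By the pigeonhole principle, we can reduce $V$ to six vertices so that, for each $u\in U$, the set $F_u:=X_{uv}\cap U$ does not depend on $v\in V$. By Lemma \ref{lem:count} (ii), $|F_u|\le1$. The graph on $U$ that joins each $u$ to $F_u$ is therefore $3$-colorable. Keep six vertices of one color. Writing $C_{uv}$ for the cell of $X_{uv}$ containing $v$, we now have $|U|=|V|=6$ and
\[
V-v\subseteq X_{uv}\quad\mbox{and}\quad U-u\subseteq C_{uv}\qquad\mbox{for all }u\in U,\ v\in V.
\]

\begin{claim}\label{cl:three}
If $u\in U$, $v\in V$ and $V_1\subseteq V-v$ with $|V_1|=3$, then $G-C_{uv}-V_1$ has no perfect matching.
\end{claim}
\begin{proof}
Otherwise, adding a perfect matching of $C_{uv}-v$ gives a perfect matching of $G-(V_1+v)$. Let $w\in V\sm(V_1+v)$. The set $X_{uw}$ contains the four vertices of $V_1+v$, and $G-uw-X_{uw}$ has $|X_{uw}|-2$ odd components. So this matching contains $uw$. There are two choices of $w$, a contradiction.
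\end{proof}

Let $P$ be a perfect matching containing two edges $u_1v_1,u_2v_2$ with $u_i\in U$ and $v_i\in V$. Let $G_0:=G-\{u_1,u_2,v_1,v_2\}$, $U_0:=U\sm\{u_1,u_2\}$ and $V_0:=V\sm\{v_1,v_2\}$.

Suppose that $u\in U_0$, $v\in V_0$ and $uv\notin P$. Both edges $u_iv_i$ leave $C_{uv}$. By parity and \eqref{eq:count}, exactly one further edge $zz'$ of $P$ leaves $C_{uv}$, where $z=z(u,v)\in X_{uv}$. Moreover, all other cells are tight, and no edge of $P$ lies inside $X_{uv}$. So $uv$ and $zz'$ are the only bad edges in $G_0$.

\begin{claim}\label{cl:nolink}
No link of $G_0$ starts in $V_0$ and ends in $U\cup N(U)$.
\end{claim}
\begin{proof}
Let $L$ be a shortest such link, from $v$ to $y$. Since $V\subseteq N(U)$, every edge of $L$ between $U$ and $V$ is in $P$. Choose $w\in V_0-v$. Then choose $u\in U_0$ such that $uw\notin P$ and $y$ lies in $U-u$ or has a neighbor in $U-u$. Thus $v\in X_{uw}$ and $y\in X_{uw}\cup C_{uw}$, so $y$ is not in a tight cell of $X_{uw}$.

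By Lemma \ref{lem:link} (i), $L$ contains a bad edge, which must be $zz'$ with $z=z(u,w)$. By the same lemma, $L$ reaches $z$ before it meets $C_{uw}$. Switch $P$ along the part of $L$ from $v$ to $z'$, and drop all edges meeting $C_{uw}$. This gives a perfect matching of $G-C_{uw}-\{v,v_1,v_2\}$, contrary to Claim \ref{cl:three}.
\end{proof}

By Claim \ref{cl:nolink}, no link of $G_0$ joins two vertices of $V_0$. So the edges of $P$ in $G_0-V_0$ form a maximum matching of that graph, and the vertices it misses are those of $V_0'$. Let $D$ be the set of vertices missed by some maximum matching of $G_0-V_0$, and let $A$ be the neighborhood of $D$ in $G_0$. Then $V_0\subseteq A$. Each vertex of $D$ is the end of a link of $G_0$ from $V_0$, so by Claim \ref{cl:nolink},
\begin{equation}\label{eq:D}
D\cap(U\cup N(U))=\emptyset\quad\mbox{and}\quad A\cap U=\emptyset.
\end{equation}
By Theorem \ref{thm:GE} (ii), exactly one edge of $P$ leaves each component of $G[D]$, and these edges cover $A$. Hence no edge of $P$ leaves $A\cup D$. As in Lemma \ref{lem:link} (i), every link of $G_0$ that starts in $A$ ends in $D$. It follows that
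\begin{equation}\label{eq:AD}
\mbox{every link of $G_0$ that meets $A\cup D$ has an end in $D$.}
\end{equation}
Indeed, such a link either lies inside $D$, or contains a vertex $a\in A$ from which we can follow it in the direction of $a'$.

Fix $u\in U_0$ and $v\in V_0$. Then $uv\notin P$ by Claim \ref{cl:nolink}. Write $X:=X_{uv}$, $C:=C_{uv}$ and $z:=z(u,v)$. Let $M$ be a $2$-matching of $G[X]$, and let $Q\supseteq M$ be a perfect matching. By Lemma \ref{lem:count} (i), $uv\in Q$ and exactly one edge of $Q$ leaves each cell. Consider the cycle of $P\triangle Q$ through $uv$.

Follow this cycle from $v$, starting with $vv'$. It leaves $C$ by an edge of $P$. By Claim \ref{cl:nolink}, it does not reach $u_1$ or $u_2$ before then, so it leaves by $z'z$. Thus $z\in D$. Since also $v\in A$, a link of $G_0$ avoiding $A\cup D$ has no bad edge.

Now follow the cycle from $u$, starting with $uu'$. Until it uses an edge of $M$, it enters cells only by edges of $Q$ and leaves them only by edges of $P$, so it avoids $C$, $v_1$ and $v_2$. As it must reach $v$, it does use an edge of $M$. Let $xy$ be the first edge of $Q$, traversed from $x$ to $y$, such that $xy\in M$ or $y\in A\cup D$. By \eqref{eq:D}, $u\notin A\cup D$. Hence $x\in V(G_0)\sm(A\cup D)$, and so $y\notin D$. Also $y\notin C$, and by symmetry we may assume that $y\ne v_2$.

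Extend $\{xy,u_2v_2\}$ to a perfect matching $Q_1$. The cycle of $P\triangle Q_1$ through $xy$ avoids $u_2$ and $v_2$. Delete from it the edge $xy$, and also the vertices $u_1,v_1$ if they are present. We obtain a link $L$ of $G_0$ that joins $x$ to $y$, or joins one of $x,y$ to a neighbor of $u_1$. By \eqref{eq:D}, neither end of $L$ is in $D$. By \eqref{eq:AD}, $L$ avoids $A\cup D$, and so it has no bad edge. Note that all neighbors of $u_1$ lie in $X\cup C$, and hence in no tight cell.

If $xy\in M$, then $L$ starts in $X$ and ends in $X\cup C$, contrary to Lemma \ref{lem:link} (i). So $xy\notin M$ and $y\in A$. Then $L$ joins $x$ to a neighbor of $u_1$, and Lemma \ref{lem:link} (i) shows that $x\notin X$. Thus $x$ lies in a tight cell $K$. Our walk from $u$ did not leave any cell by an edge of $Q$, so $y\in K$. Let $bb'$ be the edge of $P$ leaving $K$, with $b\in X$. By Lemma \ref{lem:link} (iii), there is a link of $G_0$ from $y\in A$ to $b$, so $b\in D$. Hence $L$ does not use $bb'$. By Lemma \ref{lem:link} (ii), $L$ ends in a tight cell, a contradiction.
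\end{proof}

\end{document}
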